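\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[left=1in,top=1in,right=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ram}{Ram}
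\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title[$F$-pure quotient singularities]{On the log terminality of $F$-pure quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kawamata log terminal, wild quotient singularity, Frobenius splitting.}
\subjclass[2020]{14B05, 14E22, 14L30, 13A35, 13A18}

\begin{abstract}
We study when a finite quotient of a Kawamata log terminal pair is again Kawamata log terminal in positive characteristic, for arbitrary groups and possibly non-linear actions. We answer this for $F$-pure quotients in every dimension: the only obstruction is an involution fixing a divisor in characteristic $2$. The main step is a purity theorem for wild ramification along valuations that are compatible with a Frobenius splitting. As applications, quotients by monomial representations are log terminal, as suggested by Yasuda. So are rings of multiplicative invariants, all finite quotients of ordinary abelian varieties, and symmetric powers of log terminal varieties.
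\end{abstract}
\maketitle

\section{Introduction}

Quotients by finite groups are one of the most common sources of singularities in algebraic geometry. In characteristic zero, a finite quotient of a Kawamata log terminal (KLT) singularity is again KLT, and this is what makes coarse moduli spaces, symmetric powers, and Kummer-type varieties accessible to birational geometry. In characteristic $p>0$, this principle breaks down once $p$ divides the order of the group. The quotient of a smooth variety may then be KLT, strictly log canonical, or not even log canonical, and it is hard to tell which. In this note, we study this problem by means of Frobenius splittings. Let us first state it precisely.

Let $(Y,\Delta_Y)$ be a log pair over an algebraically closed field $k$ of characteristic $p>0$. Let $G$ be a finite group acting faithfully on $Y$ and preserving $\Delta_Y$, with quotient map $g\colon Y\to X=Y/G$. There is a unique effective $\bQ$-divisor $\Delta_X$ such that
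\[
K_Y+\Delta_Y=g^*(K_X+\Delta_X).
\]
We call $(X,\Delta_X)$ the \emph{log quotient} of $(Y,\Delta_Y)$. A \emph{reflection} is a nontrivial element of $G$ that fixes a prime divisor of $Y$ pointwise. It is \emph{wild} if its order is a power of $p$. If $\Delta_Y=0$ and there are no reflections, then $\Delta_X=0$.

The following is the version for pairs of the first problem in Yasuda's list of open problems on wild quotients.

\begin{question}[{cf.\ \cite[Problem 3.1]{YasOpen}}]\label{que.main}
Assume that $(Y,\Delta_Y)$ is KLT. When is $(X,\Delta_X)$ KLT?
\end{question}

Most of what is known concerns linear actions on affine spaces, for which the wild McKay correspondence can be made explicit. There are criteria for cyclic $p$-groups \cite{YasCyclic,YasDiscrep,Tanno} and for certain metacyclic groups \cite{TavernierYasuda}, although the question cannot be reduced to cyclic subgroups \cite{Yamamoto}. The result closest to ours is Yasuda's theorem that quotients by permutation representations are canonical, and that their log quotients are KLT if $p\neq2$ \cite[Theorems 1.2 and 1.3]{YasPerm}. He suggested that this should extend to monomial representations, with ``log terminal'' in place of ``canonical'' \cite[Remark 1.4]{YasPerm}. Wild actions are in general not linearizable, even formally, and much less is known for non-linear actions or for singular $Y$. See \cite{Artin,Peskin} for surfaces, and the discussion in \cite[\S3]{YasOpen}.

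Many of the quotients that occur in practice are \emph{$F$-pure}, because $Y$ carries a $G$-invariant Frobenius splitting. For monomial representations, this was observed in \cite[Remark 4.2]{HashimotoSingh}, following Hochster and Huneke. Such quotients are log canonical by a theorem of Hara and Watanabe \cite{HaraWatanabe}, and to our knowledge nothing better was known in general. The usual route from Frobenius splittings to KLT singularities goes through strong $F$-regularity, and it is not available here. For instance, the quotient by a linear action without reflections is never strongly $F$-regular if $p$ divides $\#G$; see \cite[Remark 1.4]{YasPerm} and the references there.

Our main result settles Question~\ref{que.main} for $F$-pure quotients.

\begin{mainthm}[Theorem~\ref{thm.main}]
With notation as above, assume that $(Y,\Delta_Y)$ is KLT and that $(X,\Delta_X)$ is sharply $F$-pure. Then, $(X,\Delta_X)$ is KLT if and only if $G$ contains no wild reflection. This is always the case if $p\neq 2$. Moreover, for every $p$, the variety $X$ is log terminal provided that it is $\bQ$-Gorenstein.
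\end{mainthm}

There is no restriction on the dimension or the group, and the action need not be linear. The theorem becomes false if ``sharply $F$-pure'' is weakened to ``log canonical''; see Example~\ref{ex.sharp}. We do not obtain a general criterion for quotients that are not $F$-pure.

Here is an outline of the argument. Let $v$ be a divisorial valuation over $X$ and $w$ be an extension of it to $k(Y)$ with ramification index $e$. The log discrepancy of $w$ is at least $e$ times that of $v$, with equality exactly when $w$ is tame over $v$. Hence, we must show that the cover is tame over every log canonical place of $(X,\Delta_X)$. These places are compatible with the Frobenius splitting, so the following purity theorem applies to them.

\begin{theoremA}[Theorem~\ref{thm.purity}]
Let $\varphi$ be a $G$-invariant Frobenius splitting of a normal variety $Y$. Let $w$ be a divisorial valuation centered on $Y$ whose restriction to $k(Y)^G$ is compatible with $\varphi$. Then, the wild inertia group of $w$ is generated by reflections. It is trivial if $p\neq 2$.
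\end{theoremA}

Theorem A reduces to the case of an Artin--Schreier cover $z^p-z=f$ that is \'etale in codimension $1$. Applying $\varphi$ repeatedly to $z$ puts $f$ in a normal form along all compatible valuations at once. It then remains to prove a Hartogs-type statement: if $f$ has a pole along a compatible valuation, then the cover ramifies along a divisor of $X$. To this end, we show that the poles of $f$ are controlled by finitely many compatible divisors, and we pass to a graded ring attached to an extremal one. This ring is not known to be noetherian, but it has a test ideal, which is enough. Neither resolution of singularities nor the minimal model program is used.

As applications, we obtain the following in every characteristic.

\begin{theoremB}[Corollaries~\ref{cor.toric}, \ref{cor.CY}, and \ref{cor.sym}]
The following varieties are log terminal:
\begin{enumerate}
\item the quotient of a $\bQ$-factorial toric variety by a finite group preserving its open torus, and in particular the quotient of $\bA^n$ by a monomial representation;
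\item every finite quotient of an ordinary abelian variety or, more generally, of a smooth projective Frobenius split variety with numerically trivial canonical class;
\item every symmetric power of a log terminal variety, whether or not it is $F$-pure.
\end{enumerate}
\end{theoremB}

\begin{convention}
The field $k$ is algebraically closed of characteristic $p>0$, varieties are quasi-projective over $k$, and $\bN$ contains $0$. A \emph{function field} is a finitely generated extension of $k$. Valuations are trivial on $k$ and may have any rank. We write $(\sO_v,\fm_v)$ for the valuation ring of $v$. Divisorial valuations are normalized to have value group $\bZ$.
\end{convention}

\section{Frobenius Splittings and Log Discrepancies}

We collect here the standard facts that we need. We refer to \cite{Kollar} for singularities of pairs, and to \cite{BrionKumar,HaraWatanabe,SchwedeTucker} for the correspondence between splittings and divisors.

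\subsection{Log quotients and ramification}
A \emph{log pair} $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. We write $a(v;X,\Delta)$ for the log discrepancy of a divisorial valuation $v$ centered on $X$, and call $v$ a \emph{log canonical place} if it vanishes. We let $\Nklt(X,\Delta)$ be the union of the closures of the centers of those $v$ with $a(v;X,\Delta)\leq0$. The pair is KLT if this set is empty, and $X$ is \emph{log terminal} if $(X,0)$ is KLT.

Let $L/K$ be a finite separable extension of function fields, and let $w$ be a divisorial valuation of $L$ lying over $v$. Denote the ramification index by $e$ and the exponent of the different by $\delta$. Then, $\delta\geq e-1$. Equality holds if and only if $w$ is \emph{tame} over $v$, i.e., $p\nmid e$ and the residue field extension is separable \cite[V, \S11, Theorem 28]{ZS}.

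If $L/K$ is Galois, the inertia group of $w$ has a unique Sylow $p$-subgroup $P$, the \emph{wild inertia group}. The restriction of $w$ to $L^P$ is tame over $v$, and $w$ itself is tame over $v$ if and only if $P=1$. Inertia groups surject onto inertia groups in Galois subextensions. See \cite[VI, \S12]{ZS}.

For a log quotient, we have $g^*\Delta_X=\Delta_Y+\Ram_g$, where the coefficients of $\Ram_g$ are the exponents of the different. The divisor $K_X+\Delta_X$ is $\bQ$-Cartier, as one sees by taking norms. For the same reason, $X$ is $\bQ$-factorial if $Y$ is. For any finite separable cover with $K_Y+\Delta_Y=g^*(K_X+\Delta_X)$, the ramification formula gives
\begin{equation}\label{eq.ramification}
a(w;Y,\Delta_Y)=e\cdot a(v;X,\Delta_X)+(\delta-e+1).
\end{equation}

\subsection{Splittings of function fields}
A \emph{splitting} of a field $K\supset k$ is an additive map $\varphi\colon K\to K$ such that $\varphi(1)=1$ and $\varphi(a^qb)=a\varphi(b)$ for all $a,b\in K$, where $q>1$ is a fixed power of $p$. A subset $M\subset K$ is \emph{$\varphi$-stable} if $\varphi(M)\subset M$.

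Let $K$ be a function field of transcendence degree $d$, and let $x=(x_1,\dots,x_d)$ be a $p$-basis of it. The monomials $x^\alpha$ with $0\leq\alpha_i<q$ form a basis of $K$ over $K^q$. We set
\[
\varphi_x\Big(\sum_\alpha c_\alpha^qx^\alpha\Big)\coloneqq c_0,\qquad \eta_x\coloneqq\dlog x_1\wedge\cdots\wedge\dlog x_d.
\]
If $C$ is the iterate of the Cartier operator corresponding to $q$, then $C(a\eta_x)=\varphi_x(a)\eta_x$. Hence, for a second $p$-basis $t$,
\begin{equation}\label{eq.change}
\eta_x=h\eta_t\quad\Longrightarrow\quad \varphi_x(a)=\varphi_t(h^{1-q}a)\ \text{ for all }a\in K.
\end{equation}
Every splitting has the form $\varphi=\varphi_x(c\cdot-)$ for a unique $c\in K^\times$. On a normal model $W$ of $K$, we set
\[
\Delta_{\varphi,W}\coloneqq\frac{1}{q-1}\divi_W c-\divi_W\eta_x.
\]
This does not depend on $x$ by \eqref{eq.change}. If $v$ is the valuation of a prime divisor $E\subset W$, we let $1-a(v;\varphi)$ be the coefficient of $E$ in $\Delta_{\varphi,W}$. The divisors $K_W+\Delta_{\varphi,W}$ pull back to one another under birational morphisms. Thus, $a(v;\varphi)=a(v;W,\Delta_{\varphi,W})$ for every divisorial $v$ centered on $W$.

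\begin{definition}\label{def.compatible}
A valuation $v$ of $K$ is \emph{compatible} with $\varphi$ if the following equivalent conditions hold:
\begin{enumerate}
\item $\fm_v$ is $\varphi$-stable;
\item $v(u)\leq 0$ whenever $\varphi(u)=1$;
\item $q\cdot v(\varphi(y))\geq v(y)$ for all $y\in K$.
\end{enumerate}
\end{definition}

The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear. For (b)$\Rightarrow$(c), take $u=y/\varphi(y)^q$ if $\varphi(y)\neq0$. If $v$ is compatible, then $\sO_v$ is $\varphi$-stable and $\varphi$ induces a splitting of the residue field. The idea of measuring the log discrepancy of a valuation by the values $v(u)$ with $\varphi(u)=1$ is due to Cascini--Musta\c{t}\u{a}--Schwede and Canton; see \cite{Canton}.

\begin{lemma}\label{lem.divisorial}
Let $v$ be a divisorial valuation of $K$. Then, $a(v;\varphi)\geq0$, with equality if and only if $v$ is compatible with $\varphi$. Further, $\sO_v$ is $\varphi$-stable if and only if $a(v;\varphi)\leq1$.
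\end{lemma}
\begin{proof}
Let $x_1$ be a uniformizer and let $x_2,\dots,x_d$ lift a separating transcendence basis of the residue field. Write $\varphi=\varphi_x(c\cdot-)$. Since $\eta_x$ has a simple pole, $a(v;\varphi)=-v(c)/(q-1)$. On the other hand, $\varphi(\fm_v^n)=\fm_v^{\lceil (n+v(c))/q\rceil}$ for all $n\in\bZ$. Now take $n=0$ and $n=1$, and use that $1\in\varphi(\sO_v)$.
\end{proof}

In particular, $\varphi$ preserves $\sO_W$ if and only if $\Delta_{\varphi,W}\geq0$. We then call $\varphi$ a \emph{Frobenius splitting of $W$}. In these terms, a log pair $(X,\Delta)$ is \emph{sharply $F$-pure} if every point has an open neighborhood $U$ with a splitting $\varphi$ such that $\Delta_{\varphi,U}\geq\Delta|_U$. In that case, $\Delta_{\varphi,U}-\Delta|_U$ is effective and $\bQ$-Cartier. Therefore, every divisorial $v$ centered on $U$ satisfies
\begin{equation}\label{eq.HW}
a(v;X,\Delta)\geq a(v;\varphi)\geq 0.
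\end{equation}

If $L/K$ is finite and separable, a $p$-basis of $K$ is a $p$-basis of $L$. Hence, $\varphi$ extends uniquely to a splitting of $L$, given by the same $x$ and $c$, which we still denote by $\varphi$. As in \eqref{eq.ramification}, we have
\begin{equation}\label{eq.ramificationphi}
a(w;\varphi)=e\cdot a(v;\varphi)+(\delta-e+1).
\end{equation}
For a log quotient, the splittings of $k(X)$ thus correspond to the $G$-invariant splittings of $k(Y)$, i.e., those commuting with $G$. Moreover, $\Delta_{\varphi,Y}-\Delta_Y=g^*(\Delta_{\varphi,X}-\Delta_X)$. We conclude the following.

\begin{lemma}\label{lem.invariant}
If $k(Y)$ has a $G$-invariant splitting $\varphi$ with $\Delta_{\varphi,Y}\geq\Delta_Y$, then the log quotient of $(Y,\Delta_Y)$ is sharply $F$-pure. \qed
\end{lemma}

Invariant splittings leave little room for wild ramification in codimension $1$.

\begin{lemma}\label{lem.reflections}
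Suppose that a normal variety $Y$ has a $G$-invariant Frobenius splitting and that $G$ contains a wild reflection. Then, $p=2$.
\end{lemma}
\begin{proof}
We may assume that $G$ is generated by a reflection $\sigma$ of order $p$. Let $w$ be the valuation of a prime divisor fixed pointwise by $\sigma$, and let $v$ lie under $w$. By Lemma~\ref{lem.divisorial}, $a(w;\varphi)\leq1$ and $a(v;\varphi)\geq0$. Thus, \eqref{eq.ramificationphi} gives $\delta\leq e$.

We have $\sO_w=\sO_v[\theta]$, where $\theta$ is a uniformizer if $e=p$ and lifts a generator of the residue field extension if $e=1$. Hence, $\delta=(p-1)\cdot w(\sigma\theta-\theta)$. If $e=1$, this is at least $p-1$. If $e=p$, it is at least $2(p-1)$, because $\sigma$ acts on $\fm_w/\fm_w^2$ by a $p$-th root of unity and so trivially. In both cases, $\delta\leq e$ forces $p=2$.
\end{proof}

\section{Poles Along Compatible Valuations}

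This section contains the technical heart of the paper, Proposition~\ref{pro.Hartogs}. No group action is involved. We work in the following setup.

\begin{setup}\label{setup}
Let $A$ be a finitely generated $k$-domain of dimension $d$ with field of fractions $K$, and let $\varphi$ be a splitting of $K$ such that $A$ is $\varphi$-stable. Let $\sV$ be the set of valuations of $K$, of any rank, that are compatible with $\varphi$ and nonnegative on $A$. We set
\[
A^\sharp\coloneqq\bigcap_{v\in\sV}\sO_v.
\]
This is a $\varphi$-stable subring of $K$ containing $A$.
\end{setup}

\subsection{Finiteness properties}

\begin{lemma}\label{lem.contraction}
Work in Setup~\ref{setup}. For every $y\in K$, we have $\varphi^n(y)\in A^\sharp$ for all $n\gg0$.
\end{lemma}
\begin{proof}
Choose $0\neq a\in A$ with $y\in M\coloneqq a^{-1}A$. The module $M$ is $\varphi$-stable, since $\varphi(a^{-1}b)=a^{-1}\varphi(a^{q-1}b)$. We use the theorem of Hartshorne--Speiser, Lyubeznik, and Gabber: the images of the iterates of a $q^{-1}$-linear endomorphism of a finitely generated $A$-module stabilize; see \cite[Lemma 13.1]{Gabber} or \cite[Proposition 2.14]{BlickleBockle}. Thus, there is a finitely generated $A$-module $N=\varphi(N)$ such that $\varphi^n(M)=N$ for all $n\gg0$. Note that $1\in N$.

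Let $v\in\sV$ and let $\gamma$ be the minimum of $v$ on $N$. Since $N=\varphi(N)$, Definition~\ref{def.compatible}(c) gives $q\gamma\geq\gamma$. Hence, $\gamma\geq0$, and so $N\subset A^\sharp$.
\end{proof}

A valuation of $K$ with value group $\Gamma$ and residue field $\kappa$ satisfies $\dim_{\bQ}(\Gamma\otimes\bQ)+\trdeg_k\kappa\leq d$. It is \emph{Abhyankar} if equality holds, in which case $\Gamma$ and $\kappa/k$ are finitely generated \cite[Corollary 2.2]{KnafKuhlmann}. The relation between this property and the extension $K/K^q$, on which the next proof rests, goes back to Datta and Smith \cite{DattaSmith}.

\begin{lemma}\label{lem.Abhyankar}
Every valuation $v$ of $K$ that is compatible with $\varphi$ is Abhyankar.
\end{lemma}
\begin{proof}
For $b\in K^\times$, the map $\pi(y)=b\cdot\varphi(y/b)^q$ is a $K^q$-linear projection of $K$ onto $K^qb$ with $v(\pi(y))\geq v(y)$. Therefore,
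\[
v(y)=\min\{v(\pi(y)),\,v(y-\pi(y))\}.
\]
Every $K^q$-subspace $M\subset K$ containing $b$ is the direct sum of $K^qb$ and $M\cap\ker\pi$. By induction on the dimension, $K$ has a basis $b_1,\dots,b_{q^d}$ over $K^q$ that is \emph{orthogonal}, meaning that $v\big(\sum c_i^qb_i\big)=\min v(c_i^qb_i)$ for all $c_i\in K$.

Consider the $b_i$ whose values lie in a given coset of $q\Gamma$. After rescaling by elements of $K^q$, they have the same value. Dividing by one of them, we obtain units whose residues are linearly independent over $\kappa^q$. Thus,
\[
q^d\leq[\Gamma:q\Gamma]\cdot[\kappa:\kappa^q]\leq q^{\dim_{\bQ}(\Gamma\otimes\bQ)}\cdot q^{\trdeg_k\kappa},
\]
where the last inequality is checked on finitely generated subgroups and subfields.
\end{proof}

This allows us to use the local uniformization theorem of Knaf and Kuhlmann.

\begin{theorem}[{\cite[Theorem 1.1]{KnafKuhlmann}}]\label{thm.KK}
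Let $v$ be an Abhyankar valuation of a function field $K$, and let finitely many nonzero elements of $\sO_v$ be given. Then, there is a model $W$ of $K$ on which $v$ is centered at a smooth point $y$, and a regular system of parameters of $\sO_{W,y}$, such that each of the given elements is a unit of $\sO_{W,y}$ times a monomial in these parameters.
\end{theorem}

\begin{lemma}\label{lem.charts}
Work in Setup~\ref{setup}. Let $f\in K^\times$ and $v\in\sV$. Then, there is a smooth affine model $W$ of $K$ with $A\subset\sO(W)\subset\sO_v$ such that the valuation of every component of $\divi_Wf$ belongs to $\sV$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.Abhyankar}, there are $x_1,\dots,x_d\in K$ such that $v(x_1),\dots,v(x_\rho)$ is a basis of $\Gamma$ and $x_{\rho+1},\dots,x_d$ lift a separating transcendence basis of $\kappa/k$. The $q^d$ monomials $x^\alpha$ with $0\leq\alpha_i<q$ are orthogonal over $K^q$. Hence, $x$ is a $p$-basis and $v$ is compatible with $\varphi_x$. Write $\varphi=\varphi_x(c\cdot-)$. Since $\varphi_x(c)=1=\varphi(c^{-1})$, Definition~\ref{def.compatible}(b) gives $v(c)=0$.

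Apply Theorem~\ref{thm.KK} to a set of generators of $A$ and to the elements $c,f,x_1,\dots,x_d$, inverting those that are not in $\sO_v$. Let $t_1,\dots,t_s$ be the resulting parameters at $y\in W$, and let $D=\divi(t_1\cdots t_s)$. Near $y$, the function $c$ is a unit, and $f,x_1,\dots,x_d$ are units away from $D$.

Extend the parameters to a $p$-basis $t$ by lifting a separating transcendence basis of the residue field of $y$. Then, $\eta_t$ generates $\omega_W(D)$ at $y$. The forms $\dlog x_i$ have logarithmic poles along $D$, so $\eta_x=h\eta_t$ with $h\in\sO_{W,y}$. By \eqref{eq.change}, $\varphi_x(h^{q-1})=1$. Hence, $v(h)\leq0$, and $h$ is a unit at $y$.

Therefore, after shrinking $W$ to a smooth affine neighborhood of $y$, we have $A\subset\sO(W)$, the divisor of $f$ is supported on $D$, and $\Delta_{\varphi,W}=D$. The components of $D$ are compatible with $\varphi$ by Lemma~\ref{lem.divisorial}.
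\end{proof}

\begin{proposition}\label{pro.finite}
Work in Setup~\ref{setup} and let $f\in K^\times$. Then, there are finitely many divisorial valuations $v_1,\dots,v_r\in\sV$ with $v_i(f)<0$ such that, for all $a\in A$ and $m\in\bN$,
\begin{equation}\label{eq.finite}
af^m\in A^\sharp\quad\Longleftrightarrow\quad v_i(af^m)\geq0\ \text{ for all }i.
\end{equation}
\end{proposition}
\begin{proof}
By Definition~\ref{def.compatible}(b), $\sV$ is the set of valuation rings of $K$ containing the ring $A[u^{-1}\mid\varphi(u)=1]$. It is therefore quasi-compact in the Zariski topology \cite[Theorem 10.5]{Matsumura}. The models $W$ of Lemma~\ref{lem.charts} give open subsets $\{v\mid\sO(W)\subset\sO_v\}$ covering $\sV$. Choose a finite subcover, and let $v_1,\dots,v_r$ be the valuations of the polar components of $f$ on the corresponding models.

If $v_i(af^m)\geq0$ for all $i$, then $af^m$ is regular on each of these models and so lies in $A^\sharp$. The converse holds because $v_i\in\sV$.
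\end{proof}

\subsection{Construction of compatible valuations}
The next lemma produces compatible valuations from rings that need not be noetherian. Its proof combines the test elements of Hochster and Huneke \cite{HochsterHuneke} with the classical theory of divisorial ideals.

Recall that $y\in\Frac S$ is \emph{almost integral} over a domain $S$ if there is $0\neq c\in S$ with $cy^n\in S$ for all $n\in\bN$. The domain $S$ is \emph{completely integrally closed} if it contains all such $y$. In that case, $S$ is integrally closed and the divisors of its nonzero fractional ideals form a lattice-ordered abelian group $D(S)$, in which
\begin{gather*}
\divi(JJ')=\divi J+\divi J',\qquad \divi(J+J')=\inf\{\divi J,\divi J'\},\\
\divi(S:J)=-\divi J,\qquad\quad \divi J\geq0\iff J\subset S.
\end{gather*}
See \cite[VII, \S1, nos.\ 1--2]{Bourbaki}. We also use that every lattice-ordered abelian group embeds, as a group and as a lattice, in a product of totally ordered abelian groups \cite[Chapter XIII]{Birkhoff}.

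\begin{lemma}\label{lem.construction}
Let $\psi$ be a splitting of a function field $\Omega$. Let $R\subset\Omega$ be a $\psi$-stable $k$-subalgebra with $\Frac R=\Omega$, and let $\fb\subset R$ be a nonzero $\psi$-stable ideal. Suppose that $x\in\Omega$ and $N\geq1$ satisfy $s^Nx\in R$ for all $s\in\fb$. If $x$ is not almost integral over $R$, then there is a valuation $\nu$ of $\Omega$, compatible with $\psi$ and nonnegative on $R$, such that $\nu(x)<0$.
\end{lemma}
\begin{proof}
\emph{Step 1: $R$ has a smallest nonzero $\psi$-stable ideal $\tau$.} Let $R'\subset R$ be a finitely generated $k$-subalgebra with field of fractions $\Omega$. Choose $0\neq c\in R'$ such that $W=\Spec R'_c$ is smooth and $\Delta_{\psi,W}=0$. Then, $\psi^n$ generates the module of $q^{-n}$-linear endomorphisms of $R'_c$ for every $n$. Since regular rings are strongly $F$-regular, the only nonzero $\psi$-stable ideal of $R'_c$ is the unit ideal.

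Let $J\subset R$ be a nonzero $\psi$-stable ideal. Then, $JR_c\cap R'_c$ is nonzero and $\psi$-stable, so $J$ contains $c^{q^n}$ for some $n$. Applying $\psi^n$ gives $c\in J$. Hence, the intersection $\tau$ of all such $J$ is nonzero.

\emph{Step 2: the ring $S\coloneqq\{y\in\Omega\mid y\tau\subset\tau\}$ is completely integrally closed.} Note that $R\subset S$ and that $\tau$ is an ideal of $S$. Let $y$ be almost integral over $S$, say $c'S[y]\subset S$ with $0\neq c'\in S$. The ideal $J=\{s\in\tau\mid sS[y]\subset\tau\}$ of $R$ contains $c'\tau$ and so is nonzero. It is $\psi$-stable because
\[
\psi(s)y'=\psi(sy'^q)\in\psi(\tau)\subset\tau\quad\text{for all }s\in J\text{ and }y'\in S[y].
\]
Thus, $J=\tau$, and so $y\in S$.

\emph{Step 3: the valuation.} Every element of $S$ is almost integral over $R$, as $\tau S\subset R$. Hence, $x\notin S$, i.e., $\divi(xS)\not\geq0$. There is then a homomorphism of lattice-ordered groups $\lambda\colon D(S)\to\Gamma$, with $\Gamma$ totally ordered, such that $\lambda(\divi(xS))<0$. Set $\nu(J)\coloneqq\lambda(\divi J)$ for a nonzero fractional ideal $J$, and $\nu(y)\coloneqq\nu(yS)$ for $y\in\Omega^\times$. This defines a valuation of $\Omega$ that is nonnegative on $S$ and negative on $x$.

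For $s_1,\dots,s_N\in\tau\subset\fb$, we have $(s_1\cdots s_Nx)^N=\prod_i(s_i^Nx)\in R$. As $S$ is integrally closed, $\tau^Nx\subset S$. Therefore, $N\nu(\tau)+\nu(x)\geq0$, and so $\nu(\tau)>0$.

\emph{Step 4: compatibility.} Suppose that $\psi(u)=1$, and set $J=\tau+uS$. Let $y\in(S:J)$ and $s\in\tau$. Then, $sy$ and $uy$ lie in $S$, whence
\[
sy=\psi\big((sy)^qu\big)=\psi\big(s\cdot(sy)^{q-1}\cdot uy\big)\in\psi(\tau)\subset\tau.
\]
This shows that $(S:J)\subset S$, i.e., $\divi J\leq0$. Applying $\lambda$ yields $\min\{\nu(\tau),\nu(u)\}\leq0$. Since $\nu(\tau)>0$, we get $\nu(u)\leq0$, which is Definition~\ref{def.compatible}(b).
\end{proof}

\subsection{A Hartogs principle}

\begin{proposition}\label{pro.Hartogs}
Work in Setup~\ref{setup}. Let $I\subset A$ be a nonzero $\varphi$-stable ideal that is contained in no prime of height $1$. Let $f\in K$ be such that
\begin{equation}\label{eq.hyp}
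f\in a^{-p}A+A^\sharp\quad\text{for all }0\neq a\in I.
\end{equation}
Then, $f\in A^\sharp$.
\end{proposition}
\begin{proof}
Suppose that $f\notin A^\sharp$. Choose $v_1,\dots,v_r$ as in Proposition~\ref{pro.finite} with $r$ minimal. Note that $r\geq1$. Set $n_i=-v_i(f)>0$ and $v=v_1$. Let $\kappa$ be the residue field of $v$, let $\bar\varphi$ be its induced splitting, and let $\fp=A\cap\fm_v$. If some $a\in I$ had $v(a)=0$, then \eqref{eq.hyp} would give $v(f)\geq0$. Thus, $I\subset\fp$. We reach a contradiction by showing that $\fp$ has height $1$.

\emph{Step 1: a graded ring.} For $m\in\bN$, consider the ideal
\[
\fa_m\coloneqq\{a\in A\mid af^m\in A^\sharp\}.
\]
We have $\fa_0=A$ and $\fa_m\fa_n\subset\fa_{m+n}$. Let $V_m$ and $U_m$ be the images in $\kappa$ of $\fa_mf^m$ and $(I\cap\fa_m)f^m$, respectively. Then, $V_0=A/\fp$ and each $V_m$ is a finitely generated $V_0$-module. Define
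\[
R\coloneqq\bigoplus_{m\geq0}V_mT^m\subset\kappa[T],\qquad \fb\coloneqq\bigoplus_{m\geq1}U_mT^m,
\]
so that $\fb$ is an ideal of $R$.

Let $\psi$ be the splitting of $\kappa(T)$ such that, for $y\in\kappa$, the element $\psi(yT^m)$ is $\bar\varphi(y)T^{m/q}$ if $q\mid m$ and is $0$ otherwise. We have $\varphi(af^{qm})=\varphi(a)f^m$, and $A$, $I$, $A^\sharp$ are $\varphi$-stable. Hence, $R$ and $\fb$ are $\psi$-stable.

\emph{Step 2: $\fb\neq0$, and every element of $\kappa^\times$ is a ratio of two elements of some $V_m$.} By the minimality of $r$, the equivalence \eqref{eq.finite} fails for $v_2,\dots,v_r$. Thus, there are $a_0\in A$ and $m_0\in\bN$ with $v(a_0)<m_0n_1$ and $v_i(a_0)\geq m_0n_i$ for all $i\geq2$. Put $h=a_0^{n_1}$ and $l=v(a_0)$. Then,
\[
v(hf^l)=0\quad\text{and}\quad v_i(hf^l)\geq n_i(m_0n_1-l)>0\ \text{ for all }i\geq2.
\]
Let $a\in A$ satisfy $v(a)=mn_1$ with $m\in\bN$. By \eqref{eq.finite}, $ah^j\in\fa_{m+jl}$ for all $j\gg0$. Moreover, the residue of $ah^jf^{m+jl}$ in $\kappa$ is nonzero.

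Taking for $a$ the $n_1$-th power of a nonzero element of $I\subset\fp$, we see that $\fb\neq0$. Next, any element of $\kappa^\times$ is the residue of some $a/a'$ with $a,a'\in A$ and $v(a)=v(a')$. After multiplying both by $a'^{\,n_1-1}$, this value is divisible by $n_1$. The above then applies to $a$ and $a'$ with the same $m$ and $j$.

\emph{Step 3: $s^pT^{-1}\in R$ for all $s\in\fb$.} Since the $p$-th power map is additive, we may assume that $s=uT^m$, where $m\geq1$ and $u$ is the residue of $af^m$ for some $0\neq a\in I\cap\fa_m$. By \eqref{eq.hyp}, we can write $a^pf=b+a^py$ with $b\in A$ and $y\in A^\sharp$. Then,
\[
bf^{pm-1}=(af^m)^p-y\cdot a^pf^{pm-1}.
\]
For every $i$, we have $v_i(a^pf^{pm-1})\geq n_i>0$. Hence, $a^pf^{pm-1}$ lies in $A^\sharp\cap\fm_v$ by \eqref{eq.finite}. It follows that $b\in\fa_{pm-1}$ and that $bf^{pm-1}$ has residue $u^p$. That is, $u^pT^{pm-1}\in R$.

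\emph{Step 4: conclusion.} By Steps 2 and 3, $\Frac R=\kappa(T)$, which is a function field because $v$ is divisorial. Let $x\in V_m$ with $m\geq1$. For all $s\in\fb$,
\[
s^{pm}x=(s^pT^{-1})^m\cdot xT^m\in R.
\]
We claim that $x$ is almost integral over $R$. Otherwise, Lemma~\ref{lem.construction} gives a valuation $\nu$ of $\kappa(T)$. Its restriction $\mu$ to $\kappa$ is compatible with $\bar\varphi$, nonnegative on $V_0$, and negative on $x$. The preimage $\sO'$ of $\sO_\mu$ in $\sO_v$ is a valuation ring of $K$ containing $A$. Its maximal ideal is the preimage of $\fm_\mu$, which is $\varphi$-stable. Hence, $\sO'$ belongs to $\sV$, and so $A^\sharp\subset\sO'$. But $x$ is the residue of an element of $A^\sharp$, so $\mu(x)\geq0$. This contradiction proves the claim.

Thus, there is a nonzero element $\sum_jc_jT^j\in R$ whose product with every power of $x$ lies in $R$. If $c_j\neq0$, then $c_jV_0[x]\subset V_j$. As $V_j$ is a finitely generated module over the noetherian ring $V_0$, the element $x$ is integral over $V_0$. By Step 2, $\kappa$ is then algebraic over $\Frac(A/\fp)$. Therefore, $\dim A/\fp=\trdeg_k\kappa=d-1$, and $\fp$ has height $1$.
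\end{proof}

\section{Purity of Wild Ramification}

We now return to group actions. We prove Theorem A first for cyclic covers of degree $p$ and then in general, and we deduce the Main Theorem from it.

\subsection{Artin--Schreier covers}

\begin{proposition}\label{pro.AS}
Work in Setup~\ref{setup} with $A$ normal. Let $L/K$ be a cyclic extension of degree $p$ and $B$ be the integral closure of $A$ in $L$. Suppose that $B$ is $\varphi$-stable and that $B/A$ is \'etale over every prime of height $1$. Then, $L=K(z)$ with $z^p-z\in A^\sharp$. In particular, every $v\in\sV$ is unramified in $L$.
\end{proposition}
\begin{proof}
Let $\sigma$ generate the Galois group, and set
\[
\sZ\coloneqq\{z\in L\mid\sigma z=z+1\},\qquad I\coloneqq A\cap(\sigma-1)B.
\]
By Artin--Schreier theory, $\sZ$ is nonempty. Any two of its elements differ by an element of $K$. Since $\varphi$ commutes with $\sigma$ and $\varphi(1)=1$, both $\sZ$ and the ideal $I$ are $\varphi$-stable.

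A nonzero $a\in A$ lies in $I$ if and only if $\sZ$ meets $a^{-1}B$. In particular, $I\neq0$. If $\fp\subset A$ is a prime of height $1$, then $B_\fp/A_\fp$ is a $\bZ/p$-torsor over a local ring, so $\sZ$ meets $B_\fp$. Thus, $I\not\subset\fp$.

Pick $z_0\in\sZ$. By Lemma~\ref{lem.contraction}, there is $n$ such that $\varphi^n(\varphi(z_0)-z_0)\in A^\sharp$. Set $z\coloneqq\varphi^n(z_0)\in\sZ$ and $f\coloneqq z^p-z\in K$. Then, $\varphi(z)-z\in A^\sharp$, and so $\varphi^m(z)-z\in A^\sharp$ for all $m\in\bN$.

We check that $f$ satisfies \eqref{eq.hyp}. Let $0\neq a\in I$ and choose $z_1\in\sZ\cap a^{-1}B$. By Lemma~\ref{lem.contraction}, $\varphi^m(z_1-z)\in A^\sharp$ for some $m$. The element $z_a\coloneqq\varphi^m(z_1)$ still lies in $\sZ\cap a^{-1}B$, as this set is $\varphi$-stable. Moreover,
\[
y\coloneqq z_a-z=\varphi^m(z_1-z)+\big(\varphi^m(z)-z\big)\in A^\sharp.
\]
Since $z_a^p-z_a\in K\cap a^{-p}B=a^{-p}A$, we obtain
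\[
f=(z_a^p-z_a)-(y^p-y)\in a^{-p}A+A^\sharp.
\]
Proposition~\ref{pro.Hartogs} now gives $f\in A^\sharp$. Hence, $\sO_v[z]$ is finite \'etale over $\sO_v$ for all $v\in\sV$.
\end{proof}

\subsection{Arbitrary groups}

\begin{theorem}[Purity of wild ramification]\label{thm.purity}
Let $G$ be a finite group acting faithfully on a normal variety $Y$, and let $\varphi$ be a $G$-invariant Frobenius splitting of $Y$. Let $w$ be a divisorial valuation of $L=k(Y)$ centered at a point $y\in Y$. Suppose that the restriction of $w$ to $L^G$ is compatible with $\varphi$. Then, the wild inertia group $P$ of $w$ is generated by reflections along prime divisors through $y$. In particular, $P=1$ if $p\neq2$.
\end{theorem}
\begin{proof}
The restriction of $w$ to $L^P$ is tame over $L^G$. By \eqref{eq.ramificationphi} and Lemma~\ref{lem.divisorial}, it is compatible with $\varphi$. Hence, we may assume that $G=P$. This group preserves $w$ and so fixes $y$. Only finitely many prime divisors of $Y$ have a nontrivial inertia group. After replacing $Y$ by a $P$-stable affine neighborhood of $y$, we may assume that all of them contain $y$.

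Suppose that the reflections do not generate $P$. Since $P$ is a $p$-group, they lie in a normal subgroup $H\subset P$ of index $p$. Set $A=\sO(Y)^P$ and $B=\sO(Y)^H$. These rings are normal, finitely generated, and $\varphi$-stable. The inertia group of every prime divisor of $Y$ is contained in $H$, so $B/A$ is \'etale over every prime of height $1$. By Proposition~\ref{pro.AS}, the restriction of $w$ to $L^P$ is unramified in $L^H$. This is absurd, since the inertia group of $w$ is $P$, which surjects onto $P/H$.

The last statement follows from Lemma~\ref{lem.reflections}.
\end{proof}

\begin{remark}
By \eqref{eq.ramificationphi}, Theorem~\ref{thm.purity} says that, in the absence of wild reflections, compatible divisorial valuations pull back to compatible ones. The analogous statement for compatibly split subvarieties holds under tameness hypotheses, by work of Speyer \cite{Speyer} and of Carvajal-Rojas and Fayolle \cite{CarvajalFayolle}. It fails for wild covers. For example, let $Y$ be an ordinary abelian surface in characteristic $2$. The singular points of $Y/\{\pm1\}$ are not strongly $F$-regular and so are compatibly split, whereas no point of $Y$ is.
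\end{remark}

\subsection{Main result}

\begin{theorem}\label{thm.main}
Let $g\colon(Y,\Delta_Y)\to(X,\Delta_X)$ be the log quotient of a log pair by a finite group $G$, and suppose that $(X,\Delta_X)$ is sharply $F$-pure. Let $\Sigma\subset Y$ be the union of the prime divisors that are fixed pointwise by a wild reflection. Then:
\begin{enumerate}
\item $\Sigma=\emptyset$ if $p\neq2$.
\item If $v$ is a log canonical place of $(X,\Delta_X)$ whose center is not in $g(\Sigma)$, then every extension of $v$ to $k(Y)$ is tame over $v$ and is a log canonical place of $(Y,\Delta_Y)$.
\item $\Nklt(X,\Delta_X)=g\big(\Nklt(Y,\Delta_Y)\cup\Sigma\big)$.
\item If $(Y,\Delta_Y)$ is KLT, then $(X,\Delta_X)$ is KLT if and only if $\Sigma=\emptyset$.
\item If $(Y,\Delta_Y)$ is KLT and $X$ is $\bQ$-Gorenstein (e.g., $Y$ is $\bQ$-factorial), then $X$ is log terminal.
\end{enumerate}
\end{theorem}
\begin{proof}
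The statements are local on $X$, so we may assume that there is a splitting $\varphi$ with $\Delta_{\varphi,X}\geq\Delta_X$. Then, $\Delta_{\varphi,Y}\geq\Delta_Y\geq0$, and so $\varphi$ is a $G$-invariant Frobenius splitting of $Y$. Thus, (a) is Lemma~\ref{lem.reflections}.

Let $v$ be as in (b) and let $w$ extend it. By \eqref{eq.HW} and Lemma~\ref{lem.divisorial}, $v$ is compatible with $\varphi$. The center of $w$ is not in $\Sigma$, so its wild inertia group is trivial by Theorem~\ref{thm.purity}. Hence, $w$ is tame over $v$, and \eqref{eq.ramification} gives $a(w;Y,\Delta_Y)=0$. This proves (b).

The pair $(X,\Delta_X)$ is log canonical by \eqref{eq.HW}, so (b) gives the inclusion ``$\subset$'' in (c). Conversely, \eqref{eq.ramification} shows that $a(w;Y,\Delta_Y)\leq0$ implies $a(v;X,\Delta_X)\leq0$. Along a component of $\Sigma$ we have $\delta\geq e$, so its image has coefficient at least $\delta/e\geq1$ in $\Delta_X$. This proves (c), and (d) follows.

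In (e), the divisor $\Delta_X$ is $\bQ$-Cartier and
\[
a(v;X,0)=a(v;X,\Delta_X)+v(\Delta_X),
\]
where both summands are nonnegative. If the first one vanishes, then (c) shows that $v$ is centered in $g(\Sigma)$, which lies in the support of $\Delta_X$. The second summand is then positive.
\end{proof}

For covers that are \'etale in codimension $1$, the Galois hypothesis can be dropped.

\begin{corollary}
Let $(X,\Delta)$ be a sharply $F$-pure log pair, and let $h\colon Y\to X$ be a finite cover by a normal variety that is \'etale in codimension $1$. Then, $h$ is tame over every log canonical place of $(X,\Delta)$. Moreover, $(X,\Delta)$ is KLT if and only if $(Y,h^*\Delta)$ is.
\end{corollary}
\begin{proof}
The Galois closure of $h$ is \'etale in codimension $1$, so Theorem~\ref{thm.main}(b) applies to it with $\Sigma=\emptyset$. Tameness passes to subextensions. The last statement then follows from \eqref{eq.ramification} and \eqref{eq.HW}.
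\end{proof}

\begin{example}[Sharpness]\label{ex.sharp}
Let $p\geq3$ and let $\bZ/p$ act on $\bA^{2(p-1)}$ by $p-1$ Jordan blocks of size $2$. There are no reflections, and the quotient is log canonical but not log terminal \cite{YasDiscrep}. Thus, $F$-purity cannot be replaced by log canonicity in Theorem~\ref{thm.main}.

The exception in characteristic $2$ does occur. Let $\bZ/2$ swap the coordinates $x_1,x_2$ of $\bA^2$. The splitting $\varphi_x$ is invariant, so the log quotient is sharply $F$-pure. It consists of $\Spec k[x_1+x_2,x_1x_2]$ and the divisor $\divi(x_1+x_2)$, so it is not KLT.
\end{example}

\section{Applications to Quotient Singularities}

We finish by proving Theorem B. Throughout, $G$ is a finite group acting faithfully.

\subsection{Toric varieties and monomial representations}

\begin{corollary}\label{cor.toric}
Let $Y$ be a normal toric variety, and suppose that $G$ preserves its open torus. Let $\Delta_Y$ be a $G$-invariant toric $\bQ$-divisor with coefficients in $[0,1)$ such that $K_Y+\Delta_Y$ is $\bQ$-Cartier. Then, the log quotient is KLT, unless $p=2$ and an involution in $G$ fixes a divisor pointwise. If $Y$ is $\bQ$-factorial, then $Y/G$ is log terminal in every characteristic.
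\end{corollary}
\begin{proof}
The pair $(Y,\Delta_Y)$ is KLT, as one sees on a toric log resolution. Let $x$ be a basis of the character lattice. An automorphism of the torus, as a variety, sends characters to scalar multiples of characters. It therefore sends $\eta_x$ to $\pm\eta_x$. Hence, $\varphi_x(a)=C(a\eta_x)/\eta_x$ is $G$-invariant. Further, $\Delta_{\varphi_x,Y}=-\divi\eta_x$ is the reduced toric boundary, which is at least $\Delta_Y$. Now apply Lemma~\ref{lem.invariant} and Theorem~\ref{thm.main}.
\end{proof}

Taking for $Y$ the torus itself, we see that the ring of multiplicative invariants $k[\bZ^n]^G$ is log terminal for every finite subgroup $G\subset\mathrm{GL}_n(\bZ)$. Taking $Y=\bA^n$ gives the extension suggested in \cite[Remark 1.4]{YasPerm}: for a monomial representation, $\bA^n/G$ is log terminal, and the log quotient is log canonical for all $p$ and KLT for $p\neq2$.

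\begin{remark}
For odd $p$, the case of monomial representations can also be derived from \cite[Theorem 1.3]{YasPerm} and \eqref{eq.ramification}, because a Sylow $p$-subgroup acts by a permutation representation. That argument relies on the linearity of the action.
\end{remark}

\subsection{Varieties with trivial canonical class}

\begin{corollary}\label{cor.CY}
Let $G$ act on a projective log terminal variety $Y$ that is Frobenius split and has $K_Y\equiv0$.
\begin{enumerate}
\item If $Y$ is $\bQ$-factorial, then $Y/G$ is log terminal.
\item Suppose that $p\neq2$ or that no involution in $G$ fixes a divisor pointwise. Then, the log quotient of $(Y,0)$ is KLT. If, moreover, $\omega_Y$ has a $G$-invariant global generator, then $Y/G$ has canonical singularities and $K_{Y/G}\sim0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\varphi$ be a Frobenius splitting of $Y$. The divisor $\Delta_{\varphi,Y}$ is effective and numerically trivial, so it is zero. Any Frobenius splitting with the same $q$ is then $\varphi(c\cdot-)$ with $\divi c=0$. Thus, $c\in k$ and $1=\varphi(c)=c^{1/q}$. Hence, $\varphi$ is unique and so $G$-invariant. Lemma~\ref{lem.invariant} and Theorem~\ref{thm.main} give (a) and the first part of (b).

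An invariant generator of $\omega_Y$ is the pullback of a rational top form $\omega$ on $X=Y/G$, so that $g^*\divi\omega+\Ram_g=0$. In the situation of (b), $g$ is tame along every prime divisor of $Y$. Comparing coefficients, we find that $e$ divides $e-1$. Therefore, $\Ram_g=0$ and $\divi\omega=0$. Thus, $X$ is log terminal with $K_X\sim0$. Its log discrepancies are positive integers, so it is canonical.
\end{proof}

If $G$ is a $p$-group and $\omega_Y$ is trivial, every generator of $\omega_Y$ is invariant because $k^\times$ has no $p$-torsion. An abelian variety is Frobenius split if and only if it is ordinary \cite{MehtaSrinivas}. Thus, all finite quotients of ordinary abelian varieties are log terminal. This fails for arbitrary abelian varieties, since the quotient of a supersingular abelian surface by $\pm1$ has a non-rational singularity in characteristic $2$ \cite{Katsura}.

\subsection{Symmetric powers}
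Log discrepancies can be computed on any equivariant birational model. For this reason, Theorem~\ref{thm.main} also applies to some quotients that are not $F$-pure. For smooth $Z$ and $\Delta=0$, the following is a consequence of \cite{YasPerm}.

\begin{corollary}\label{cor.sym}
Let $(Z,\Delta)$ be a KLT pair of positive dimension, and let $G\subset S_n$ act on $Z^n$ by permuting the factors. Suppose that $p\neq2$ or that $\dim Z\geq2$. Then, the log quotient $(X,\Delta_X)$ of $\big(Z^n,\sum_i\mathrm{pr}_i^*\Delta\big)$ is KLT. In particular, the symmetric powers of a log terminal variety are log terminal in every characteristic.
\end{corollary}
\begin{proof}
Let $v$ be a divisorial valuation centered on $X$, and let $w$ extend it to $k(Z^n)$. We show that $a(v;X,\Delta_X)>0$. By \eqref{eq.ramification}, we may replace $G$ by the wild inertia group of $w$, so that $G$ preserves $w$.

Let $w_i$ be the restriction of $w$ to $k(Z)$ along $\mathrm{pr}_i$. It is centered on $Z$ and depends only on the $G$-orbit of $i$. By Abhyankar's inequality, it is either trivial or a multiple of a divisorial valuation. Hence, there is a birational morphism $Z_i\to Z$ from a smooth affine variety on which $w_i$ is centered at the generic point of either $Z_i$ or a smooth prime divisor $D_i$. In the first case, set $D_i=0$.

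After shrinking $Z_i$, the crepant pullback of $\Delta$ is $b_iD_i$ with $b_i<1$, and there is a $p$-basis $x^{(i)}$ of $k(Z)$ with $\divi\eta_{x^{(i)}}=-D_i$. We make the same choices along each $G$-orbit. Then, $G$ acts on
\[
Y'\coloneqq Z_1\times\cdots\times Z_n,\qquad\text{preserving}\qquad\Delta_{Y'}\coloneqq\sum_i\max\{b_i,0\}\cdot\mathrm{pr}_i^*D_i,
\]
and $w$ is centered on $Y'$. The pair $(Y',\Delta_{Y'})$ has simple normal crossings and coefficients less than $1$, so it is KLT.

The $x^{(i)}$ together form a $p$-basis $x$ of $k(Y')$ that is permuted by $G$. Thus, $\varphi_x$ is $G$-invariant, and $\Delta_{\varphi_x,Y'}=\sum_i\mathrm{pr}_i^*D_i\geq\Delta_{Y'}$. If $\dim Z\geq2$, there are no reflections. By Lemma~\ref{lem.invariant} and Theorem~\ref{thm.main}, the log quotient $(X',\Delta_{X'})$ of $(Y',\Delta_{Y'})$ is KLT.

The crepant pullback of $\Delta_X$ along the birational morphism $X'\to X$ is at most $\Delta_{X'}$, as can be checked after pulling back to $Y'$. Therefore,
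\[
a(v;X,\Delta_X)\geq a(v;X',\Delta_{X'})>0.
\]
For the last statement, note that $\Delta_X=0$ if $\Delta=0$ and $\dim Z\geq2$, and that the symmetric powers of a normal curve are smooth.
\end{proof}

\end{document}
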